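\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\br}{\bar r}
\newcommand{\m}{\mathfrak m}
\newcommand{\fra}{\mathfrak a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title[Normal tangent cones of elliptic ideals]
{A short proof of the Gorenstein criterion for normal tangent cones
of elliptic ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an elliptic ideal of a Gorenstein normal surface singularity.
Okuma, Watanabe and Yoshida gave four conditions, each equivalent to the
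Gorensteinness of the normal tangent cone $\ol{G}(I)$.
We prove their theorem, in any characteristic, from one Koszul sequence on
a resolution and textbook facts.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper, $(A,\m)$ always stands for an excellent normal local domain
of dimension two which contains an algebraically closed field $k=A/\m$, and
$I$ for an integrally closed $\m$-primary ideal of $A$.
We fix a resolution $X\to\Spec A$ on which $I\cO_X=\cO_X(-Z)$ for a cycle
$Z>0$, and write $I=I_Z$. The canonical divisor of $X$ is denoted by $K$,
and $p_g(A)=\ell_A(H^1(X,\cO_X))$ is the geometric genus.

For a minimal reduction $Q$ of $I$, the \textit{normal reduction number} and
the \textit{normal tangent cone} of $I$ are
\[
\br(I)=\min\{r\ge1 \mid \ol{I^{n+1}}=Q\ol{I^n}\ \text{for all $n\ge r$}\},
\qquad
\ol{G}(I)=\bigoplus_{n\ge0}\ol{I^n}/\ol{I^{n+1}}.
\]
Okuma, Rossi, Watanabe and Yoshida \cite{ORWY} called $I$ an
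\textit{elliptic ideal} when $\br(I)=2$, and showed that $\ol{G}(I)$ is then
Cohen-Macaulay. The main theorem of Okuma, Watanabe and Yoshida
\cite[Theorem 2.1]{OWY2} decides when this ring is Gorenstein.
Its proof draws on the following earlier results.
\begin{enumerate}
\item[(a)] The Huneke-Itoh theorem $Q\cap\ol{I^2}=QI$, which was proved by
reduction to characteristic $p$ in \cite{Hun}, and by a vanishing theorem for
the local cohomology of Rees algebras in \cite{It}.
\item[(b)] The Cohen-Macaulayness of $\ol{G}(I)$, which is obtained from (a)
and the Valabrega-Valla criterion \cite{VV}.
\item[(c)] The theory of the numbers $q(nI)=\ell_A(H^1(X,\cO_X(-nZ)))$:
their monotonicity and stabilization, and the formulas expressing
$\ell_A(\ol{I^{n+1}}/Q\ol{I^n})$, $\br(I)$ and the normal Hilbert coefficients
in terms of them (see \cite{OWY1}, \cite[Section 2]{ORWY}).
\end{enumerate}

The theorem has since been extended in two directions.
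Bhat et al.\ \cite[Corollary 2.7]{BDM} obtained the criterion
$e_0(I)=\bar e_1(I)$ in any dimension. They use (a), (b), a theorem of Marley
on postulation numbers, and the $h$-vector criterion of Heinzer, Kim and Ulrich
\cite{HKU}. Arbitrary values of $\br(I)$ are treated in
\cite[Theorem 2.1]{OWY3} by means of (c). There $\ol{G}(I)$ is assumed to be
Cohen-Macaulay, so the elliptic case again needs (a) and (b).
This suggests the following question.

\par\vspace{2mm}\noindent
{\bf Question.} Can the criterion be proved directly, without quoting any of
(a), (b) and (c)?

\par\vspace{2mm}
We give such a proof of the full statement.

\par\vspace{2mm}\noindent
{\bf Theorem (see Theorem \ref{Main}).}
Let $A$ be Gorenstein, $I=I_Z$ an elliptic ideal, and $Q$ any minimal
reduction of $I$. Then these five conditions are equivalent:
\begin{enumerate}
\item $\ol{G}(I)$ is Gorenstein.
\item $Q:I=Q+\ol{I^2}$.
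\item $\ell_A(\ol{I^2}/QI)=\ell_A(A/I)$.
\item $\bar e_2(I)=\ell_A(A/I)$.
\item $KZ=-Z^2$, that is, $\chi(Z)=0$.
\end{enumerate}
Moreover, they imply $\ell_A(A/I)\le p_g(A)$.

\par\vspace{2mm}
Two observations make the proof short. First, we restrict the Koszul sequence
of $Q=(a,b)$ to the curve $Z$. A relation between the initial forms of $a$ and
$b$ with coefficients in $A/I$ then becomes a section of $\cO_Z(Z)$, and this
sheaf has no nonzero sections. Relations of higher degree lift to $A$ because
$\br(I)=2$. This yields (a) and (b) together in a few lines.
Second, the numbers $q(nI)$ need not be computed. The crude bound
$0\le q(nI)\le 2p_g(A)$ is enough, because a bounded polynomial is constant.
This replaces all of (c).

The tools themselves are classical. The Koszul sequence is used in
\cite[(3.3)]{Li3} and \cite[Lemma 3.1]{OWY1}, and our first observation may be
viewed as an elementary two-dimensional counterpart of Itoh's vanishing theorem.
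The Hilbert series of $\ol{G}(I)$ is also exploited in
\cite[Proposition 2.5]{BDM}. From \cite{OWY2} we keep the passage to an
Artinian quotient and the use of Matlis duality there, including the argument
for $(2)\Rightarrow(1)$.

In Section 1, we list every fact that we quote and prove two lemmas on cycles.
Section 2 contains the proof of the theorem and an example.

\section{Preliminaries}

We abbreviate $F_n=\ol{I^n}$ for $n\ge0$, so that $F_0=A$ and $F_1=I$.
A \textit{cycle} is a divisor on $X$ supported on the exceptional set.
For a cycle $D$, put $\chi(D)=-(D^2+KD)/2$. Thus
\begin{equation}\label{eq:chi}
\chi(nZ)=-Z^2\binom n2+\chi(Z)\,n .
\end{equation}

\begin{defn}\label{def:e}
The \textit{normal Hilbert coefficients} $\bar e_i(I)$ are determined by
\[
\ell_A(A/F_n)=\bar e_0(I)\binom{n+1}2-\bar e_1(I)\,n+\bar e_2(I)
\qquad(n\gg0).
\]
In particular, $\bar e_2(I)$ is the constant term of this polynomial in $n$.
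\end{defn}

We shall use the following standard facts.

\begin{fact}[cf.\ {\cite[\S\S 6, 13, 14]{Li1}}, \cite{Re}]\label{geom}
On the resolution $X$ we have$:$
\begin{enumerate}
\item $F_n=H^0(X,\cO_X(-nZ))$ for all $n\ge0$.
\item $D^2<0$ and $\chi(\cO_D)=\chi(D)$ for every cycle $D>0$.
\item For a coherent sheaf $\cF$, the module $H^1(X,\cF)$ has finite length
and $H^2(X,\cF)=0$.
\end{enumerate}
\end{fact}

\begin{fact}[cf.\ {\cite[Chapters 3, 4]{BH}}]\label{alg}
Let $Q$ be a minimal reduction of $I$.
\begin{enumerate}
\item $Q$ is generated by two elements.
\item If $A$ is Gorenstein, then $A/Q$ has a simple socle, and every ideal
$\fra\supset Q$ satisfies $\ell_A((Q:\fra)/Q)=\ell_A(A/\fra)$ and
$Q:(Q:\fra)=\fra$.
\item Let $G=\bigoplus_{n\ge0}G_n$ be a Noetherian ring with $G_0$ Artinian
local, and let $B$ be its quotient by a homogeneous regular sequence. If $B$ is
Artinian, then $G$ is Gorenstein if and only if $B$ has a simple socle.
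\end{enumerate}
\end{fact}

Write $Q=(a,b)$. Since $QI^s=I^{s+1}$ for some $s$ and $I\cO_X$ is invertible,
we have $Q\cO_X=\cO_X(-Z)$. So at each point of $X$ one of $a,b$ generates
$\cO_X(-Z)$. Hence the Koszul sequence
\begin{equation}\label{eq:K}
0\to\cO_X(-(n-1)Z)\to\cO_X(-nZ)^{\oplus2}\to\cO_X(-(n+1)Z)\to0,
\end{equation}
with maps $w\mapsto(bw,-aw)$ and $(u,v)\mapsto au+bv$, is exact and locally
split for every $n$.

The next lemma is well known (cf.\ \cite[\S 2]{Li2}).

\begin{lem}\label{van}
$H^0(\cO_D(D))=0$ for every cycle $D\ge0$.
\end{lem}

\begin{proof}
We use induction on $D$, the case $D=0$ being trivial. If $D>0$, then $D^2<0$,
so $DC<0$ for some irreducible component $C$ of $D$. Then $H^0(\cO_C(D))=0$,
and we conclude by the exact sequence
\[
0\to\cO_{D-C}(D-C)\to\cO_D(D)\to\cO_C(D)\to0. \qedhere
\]
\end{proof}

The following estimate is a weak form of Kato's Riemann-Roch formula \cite{Kt}.
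The first half of its proof is the usual derivation of that formula.

\begin{lem}\label{bound}
$|\ell_A(A/F_n)-\chi(nZ)|\le p_g(A)$ for all $n\ge1$.
\end{lem}

\begin{proof}
Counting lengths in the exact sequence
\begin{align*}
0\to A/F_n\to H^0(\cO_{nZ})&\to H^1(\cO_X(-nZ))\\
&\to H^1(\cO_X)\to H^1(\cO_{nZ})\to0
\end{align*}
gives $\ell_A(A/F_n)-\chi(nZ)=p_g(A)-\ell_A(H^1(\cO_X(-nZ)))$.
The map $(a^n,b^n)\colon\cO_X^{\oplus2}\to\cO_X(-nZ)$ is surjective, and it is
surjective on $H^1$ because $H^2$ vanishes. Thus the last length lies between
$0$ and $2p_g(A)$.
\end{proof}

\section{Gorensteinness of normal tangent cones via the Koszul sequence}

The goal of this section is the following theorem.

\begin{thm}[Okuma-Watanabe-Yoshida {\cite[Theorem 2.1]{OWY2}}]\label{Main}
Let $A$ be Gorenstein, let $I=I_Z$ satisfy $\br(I)=2$, and let $Q$ be any
minimal reduction of $I$. Then these five conditions are equivalent$:$
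\begin{enumerate}
\item $\ol{G}(I)$ is Gorenstein.
\item $Q:I=Q+\ol{I^2}$.
\item $\ell_A(\ol{I^2}/QI)=\ell_A(A/I)$.
\item $\bar e_2(I)=\ell_A(A/I)$.
\item $KZ=-Z^2$, that is, $\chi(Z)=0$.
\end{enumerate}
Moreover, they imply $\ell_A(A/I)\le p_g(A)$.
\end{thm}

The hypothesis $\br(I)=2$ means that
\begin{equation}\label{eq:r2}
F_{n+1}=QF_n\quad\text{for all $n\ge2$},\qquad F_2\ne QI;
\end{equation}
see Remark \ref{indep} for the independence of $Q$.
Put $G=\ol{G}(I)$, and let $a^*,b^*\in G_1$ be the classes of $a,b$.
By \eqref{eq:r2}, $G$ is a finite module over $(A/I)[a^*,b^*]$, so it is
Noetherian. The key step is the next lemma.

\begin{lem}\label{key}
Under \eqref{eq:r2}, the sequence $a^*,b^*$ is $G$-regular, and
$Q\cap F_2=QI$.
\end{lem}

\begin{proof}
We show that every homogeneous relation $a^*u^*+b^*v^*=0$ is a multiple of
$(b^*,-a^*)$. Represent $u^*,v^*\in G_n$ by $u,v\in F_n$, so that
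$au+bv\in F_{n+2}$.

Let $n=0$. Being locally split, \eqref{eq:K} stays exact on $Z$:
\[
0\to\cO_Z(Z)\to\cO_Z^{\oplus2}\to\cO_X(-Z)/\cO_X(-2Z)\to0 .
\]
The section $(u,v)|_Z$ maps to zero, so it comes from $H^0(\cO_Z(Z))$, which
vanishes by Lemma \ref{van}. Hence $u,v\in I$, that is, $u^*=v^*=0$.
This also proves $Q\cap F_2=QI$.

Let $n\ge1$. Since $F_{n+2}=aF_{n+1}+bF_{n+1}$, we can choose the
representatives so that $au+bv=0$. Taking global sections in \eqref{eq:K}, we
get $(u,v)=(bw,-aw)$ with $w\in F_{n-1}$, as claimed.

It follows that $b^*$ is a nonzerodivisor modulo $a^*$. If $a^*u^*=0$ with
$u^*\ne0$ of least degree, then $(u^*,0)=(b^*w^*,-a^*w^*)$ gives an element
$w^*\neq0$ of smaller degree with $a^*w^*=0$. So $a^*$ is a nonzerodivisor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Put $J=Q+F_2$. By \eqref{eq:r2} and Lemma \ref{key},
\[
B:=G/(a^*,b^*)=A/I\oplus I/J\oplus F_2/QI,
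\qquad 0\ne F_2/QI\cong J/Q .
\]
Let $h_i=\ell_A(B_i)$. Since $IF_2\subset F_3\subset Q$, we have
$J\subset Q:I$, and Fact \ref{alg}(2) gives $\ell_A((Q:I)/J)=h_0-h_2$.

\par\vspace{2mm}
$(2)\Longleftrightarrow(3)\Longleftrightarrow(4)\Longleftrightarrow(5):$
By Lemma \ref{key}, the Hilbert series of $G$ is
$(h_0+h_1t+h_2t^2)/(1-t)^2$. Hence for all $n\ge1$,
\begin{align*}
\ell_A(A/F_n)&=h_0\binom{n+1}2+h_1\binom n2+h_2\binom{n-1}2\\
&=(h_0+h_1+h_2)\binom n2+(h_0-h_2)\,n+h_2 .
\end{align*}
Thus $\bar e_2(I)=h_2$. By Lemma \ref{bound}, the difference between this
polynomial and \eqref{eq:chi} is bounded in absolute value by $p_g(A)$ for
$n\ge1$, so it is constant. Comparing coefficients, we obtain
$\chi(Z)=h_0-h_2$ and $h_2\le p_g(A)$. Altogether,
\begin{equation}\label{eq:all}
\begin{split}
\ell_A((Q:I)/J)&=\ell_A(A/I)-\ell_A(F_2/QI)\\
&=\ell_A(A/I)-\bar e_2(I)=\chi(Z).
\end{split}
\end{equation}
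Each of (2)--(5) says that this number is zero. In that case
$\ell_A(A/I)=h_2\le p_g(A)$.

\par\vspace{2mm}
$(1)\Longleftrightarrow(2):$
Since $B_2\cong J/Q$ is a nonzero ideal of $A/Q$, the socle of $B$ has length
one in degree $2$. A nonzero $A$-module of finite length has a nonzero socle.
So by Fact \ref{alg}(3), $G$ is Gorenstein if and only if no nonzero element of
$B_0$ or $B_1$ annihilates $B_1\oplus B_2$.

If there is an $x\in(Q:I)\setminus J$, then its class in $B_0$ (when
$x\notin I$) or in $B_1$ (when $x\in I$) is such an element, because
$xI\subset Q$. Conversely, suppose $Q:I=J$. Then no nonzero element of
$B_1=I/J$ annihilates $B_1$. Also $Q:J=Q:(Q:I)=I$, so no nonzero element of
$B_0=A/I$ annihilates $B_2$.
\end{proof}

\begin{rem}\label{indep}
The notation $\br(I)$ presupposes that this number does not depend on $Q$
(cf.\ \cite{Hun}). In our case this too follows from Lemma \ref{key}.
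Suppose that \eqref{eq:r2} holds for $Q$, and let $Q'=(c,d)$ be another minimal
reduction. Then $a^*,b^*$ are nilpotent modulo $(c^*,d^*)$, so $c^*,d^*$ is a
system of parameters of the Cohen-Macaulay ring $G$. Therefore $G/(c^*,d^*)$
has the same Hilbert series as $B$. This gives $F_2\ne Q'I$ and
$F_{n+1}=Q'F_n+F_{n+2}=Q'F_n+QF_{n+1}$ for $n\ge2$.
By Nakayama's lemma, \eqref{eq:r2} holds for $Q'$.
\end{rem}

We close with an illustration of \eqref{eq:all}.

\begin{exam}
Let $\operatorname{char}k\ne3$ and $A=k[x,y,z]_{(x,y,z)}/(x^3+y^3+z^3)$.
All powers of $\m$ are integrally closed, since the tangent cone is reduced.
For $s\ge1$, take $I=\m^s$ and $Q=(y^s,z^s)$. Among the basis monomials
$x^iy^jz^l$ $(i\le2)$ of degree at least $2s$, only $x^2y^{s-1}z^{s-1}$ is
divisible by neither $y^s$ nor $z^s$. Hence $\br(I)=2$ and
$\ell_A(\ol{I^2}/QI)=1$, while $\ell_A(A/I)=1+3\binom s2$.

On the blow-up of $\m$ we have $Z=sE$, where $E^2=-3$ and $KE=3$.
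So $\chi(Z)=3\binom s2$, in agreement with \eqref{eq:all}, and
$\ol{G}(\m^s)$ is Gorenstein exactly when $s=1$.
\end{exam}

\end{document}
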